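\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{A short proof of the logarithmic law of random determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix whose entries are independent and real, with mean zero, variance one and uniformly bounded fourth moments. We give a short proof of the theorem of Bao, Pan and Zhou that
\[
\frac{\log|\det A_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\stackrel{d}\longrightarrow N(0,1).
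\]
The main step is a one-row recursion for the diagonal entries of the projections in Girko's method of perpendiculars. The proof uses no resolvents, no singular value estimates, no Gaussian replacement and no martingale central limit theorem.
\end{abstract}

\section{Introduction}\label{sec1}

Let $A_n=(a_{ij})_{n,n}$ be a matrix with independent real entries, whose laws may depend on $i$, $j$ and $n$. Our standing assumption is
\begin{equation}\label{ass}
\E a_{ij}=0,\qquad \E a_{ij}^2=1,\qquad K:=\sup_n\max_{1\le i,j\le n}\E a_{ij}^4<\infty .
\end{equation}
We are concerned with the fluctuations of $\log|\det A_n|$. For Gaussian entries, $(\det A_n)^2$ is distributed as a product of independent $\chi^2$ variables, and asymptotic normality of its logarithm follows; see Goodman \cite{Go} and Rouault \cite{Ro}. Girko \cite{Gi1,Gi2} asserted that this ``logarithmic law'' is universal and introduced the method of perpendiculars to study it. Nguyen and Vu \cite{NV} gave a complete proof for entries with subexponential tails, and Bao, Pan and Zhou \cite{BPZ} gave one under (\ref{ass}).

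The proof in \cite{BPZ} has four substantial parts. The matrix is first perturbed so that its square submatrices are invertible, which requires the singular value bounds of G\"otze and Tikhomirov \cite{GT} and Lata{\l}a \cite{La}. The diagonal entries of certain random projections are then bounded by means of resolvents and a quantitative Marchenko--Pastur law. Next, the linear, quadratic and remainder terms of a Taylor expansion are analysed separately, the first by the martingale central limit theorem. Finally, the last rows are exchanged for Gaussian rows, one at a time.

The resolvent bound and the Gaussian replacement reappear in the work of Wang, Han and Pan \cite{WHP} on covariance matrices and of Li, Liu, Xie and Zhou \cite{LLXZ} on correlation matrices. Recently, Liu, Shao, Shi and Xu \cite{LSSX} weakened the moment condition by a logarithmic factor and obtained optimal rates of convergence. They deduce the law from a Berry--Esseen bound for the log-determinant of a truncated matrix. We do not pursue these refinements. Our aim is an elementary proof of the result of \cite{BPZ} in its full generality.

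\begin{them}[Bao, Pan and Zhou]\label{thm}
Under \textup{(\ref{ass})}, as $n\to\infty$,
\[
W_n:=\frac{\log|\det A_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\stackrel{d}\longrightarrow N(0,1).
\]
\end{them}

Here $\log0=-\infty$, and the assertion is that $\PP\{W_n\le x\}$ tends to the standard normal distribution function $\Phi(x)$ for each real $x$. In particular, $\PP\{\det A_n=0\}\to0$. This will be proved along the way.

The simplification comes from following the projections as the rows are revealed. A projection of rank $m$ loses one dimension at the next row, and we show that the mean square of each diagonal entry is then multiplied by at most $1-2/m+Cm^{-3/2}$. Iteration gives a bound of the optimal order for every rank, down to rank one. With this bound the last rows can be treated as they are, and the characteristic function can be computed by a single telescoping sum. The only result we quote is the classical Berry--Esseen inequality.

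Several ingredients are borrowed. The decomposition into perpendiculars is Girko's. The separate treatment of the diagonal and off-diagonal parts of a quadratic form, both in the Taylor remainder and in the lower tail, follows \cite[Section~4]{BPZ}. The Berry--Esseen inequality is applied along a normal vector in the replacement steps of \cite{NV,BPZ}. The telescoping of characteristic functions is a classical device going back to Lindeberg and L\'evy. The closest precedent we know for our recursion is in Letwin and Polavarapu \cite{LP}, who reveal one vector at a time to estimate the expectation of such a projection in a problem on smallest singular values. Lemma~\ref{lem.diag} is a second moment version of that idea. Our comparison with \cite{LSSX} is based on its main statements and reductions, and individual estimates below may have counterparts among its auxiliary lemmas.

Section~\ref{sec2} sets up the perpendiculars and reduces Theorem~\ref{thm} to three statements, which are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}. The Appendix verifies some standard moment bounds.

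We write $C$ for positive constants depending only on $K$, and $C_\eps$ for constants that may also depend on $\eps$. Their values can change at each occurrence. The Euclidean norm is denoted by $\|\cdot\|_2$, and $\ii=\sqrt{-1}$.

\section{The perpendiculars and the proof route}\label{sec2}

Let $\ba_1^T,\ldots,\ba_n^T$ be the rows of $A_n$. We reveal them from the bottom up, so that the index of a row equals the dimension still available. Thus $\E_m$ and $\PP_m$ denote expectation and probability given $\mathcal E_m=\sigma(\ba_{m+1},\ldots,\ba_n)$.

We define orthogonal projections $P_m=(p_{jk}(m))_{n,n}$ of rank $m$ by the Gram--Schmidt procedure, starting from $P_n=I_n$. Given $P_m$ with $m\ge1$, let $\bv_m$ be its first nonzero column, normalized to unit length, and set
\[
\gamma_m=\|P_m\ba_m\|_2,\qquad
\bu_m=\begin{cases}P_m\ba_m/\gamma_m,&\gamma_m>0,\\ \bv_m,&\gamma_m=0,\end{cases}
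\qquad P_{m-1}=P_m-\bu_m\bu_m^T .
\]
In both cases $\bu_m$ is a unit vector in the range of $P_m$, and $P_m\ba_m=\gamma_m\bu_m$. The matrix $P_m$ is $\mathcal E_m$-measurable, hence independent of $\ba_m$. As a projection of rank $m$, it satisfies
\begin{equation}\label{proj}
0\le p_{kk}(m)\le1,\qquad \sum_jp_{jk}(m)^2=p_{kk}(m),\qquad \sum_kp_{kk}(m)=m .
\end{equation}

The vectors $\bu_1,\ldots,\bu_n$ are orthonormal. Moreover, $\ba_m^T\bu_m=\gamma_m$ and $\ba_m^T\bu_j=0$ for $j<m$. So the matrix $(\ba_m^T\bu_j)_{m,j}$ is triangular, and $|\det A_n|=\prod_m\gamma_m$, whether or not $A_n$ is invertible. With $X_m=\gamma_m^2/m-1$, this reads
\begin{equation}\label{W}
W_n=\frac{\sum_{m=1}^n\log(1+X_m)+\log n}{\sqrt{2\log n}} .
\end{equation}
Since $\gamma_m^2=\ba_m^TP_m\ba_m$, we have $X_m=U_m+V_m$, where
\[
U_m=\frac1m\sum_kp_{kk}(m)(a_{mk}^2-1),\qquad
V_m=\frac1m\sum_{j\ne k}p_{jk}(m)a_{mj}a_{mk}.
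\]
The size of the diagonal part is measured by
\[
\delta_m=\frac1{m^2}\sum_kp_{kk}(m)^2\le\frac1m .
\]
The following bounds are standard. A proof is included in the Appendix.

\begin{lem}\label{lem.mom}
Let $w$ be the $k$th coordinate of $P_m\ba_m$. Then
\begin{equation}\label{lin}
\E_mw^2=p_{kk}(m),\qquad \E_mw^4\le Cp_{kk}(m)^2 .
\end{equation}
Furthermore,
\begin{equation}\label{quad}
\E_mX_m=0,\qquad \Bigl|\E_mX_m^2-\frac2m\Bigr|\le C\delta_m,\qquad
\E_mU_m^2\le C\delta_m,\qquad \E_mV_m^4\le\frac C{m^2}.
\end{equation}
In particular, $\E_mX_m^2\le C/m$.
\end{lem}

For $0<\eps\le1/2$, we cut off the singularity of the logarithm and put
\[
L_{n,\eps}=\sum_{m=1}^n\log\max\{1+X_m,\eps\}.
\]
We shall prove three statements.
\begin{itemize}
\item[(i)] $\E\delta_m\le C/n$ for all $1\le m\le n$.
\item[(ii)] For each fixed $\eps$,
\[
\frac{L_{n,\eps}+\log n}{\sqrt{2\log n}}\stackrel{d}\longrightarrow N(0,1).
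\]
\item[(iii)] The cutoff is rarely active:
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\sum_{m=1}^n\PP\{1+X_m<\eps\}=0 .
\]
\end{itemize}
By (\ref{W}), the variable in (ii) equals $W_n$ unless $1+X_m<\eps$ for some $m$. Hence (ii) gives
\[
\limsup_{n\to\infty}\bigl|\PP\{W_n\le x\}-\Phi(x)\bigr|\le\limsup_{n\to\infty}\sum_{m=1}^n\PP\{1+X_m<\eps\},
\]
and Theorem~\ref{thm} follows from (iii) on letting $\eps\downarrow0$. Statement (i) is the tool for the other two.

\section{The diagonal of the projections: Proof of (i)}\label{sec3}

Statement (i) follows by summing the next bound over $k$.

\begin{lem}\label{lem.diag}
For all $1\le k,m\le n$, we have $\E p_{kk}(m)^2\le C(m/n)^2$.
\end{lem}

\begin{proof}
Write $p=p_{kk}(m)$, and let $u$ and $w$ be the $k$th coordinates of $\bu_m$ and $P_m\ba_m$. Then $p_{kk}(m-1)=p-u^2$ and $w^2=m(1+X_m)u^2$. Therefore
\[
0\le p_{kk}(m-1)\le p-\frac{w^2}{m(1+|X_m|)} .
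\]
Squaring, and using $1-x\le(1+x)^{-1}\le1$ for $x\ge0$, we get
\[
p_{kk}(m-1)^2\le p^2-\frac{2p}m\,w^2+\frac{2p}m\,w^2|X_m|+\frac{w^4}{m^2}.
\]
By Lemma~\ref{lem.mom}, $\E_mw^2=p$ and $\E_mw^4\le Cp^2$, and the Cauchy--Schwarz inequality gives $\E_m(w^2|X_m|)\le Cp\,m^{-1/2}$. Consequently,
\[
\E_m\,p_{kk}(m-1)^2\le\Bigl(1-\frac2m+\frac C{m^{3/2}}\Bigr)p_{kk}(m)^2 .
\]
Take expectations, use $1+x\le e^x$ and iterate from $p_{kk}(n)=1$. This yields
\[
\E p_{kk}(m)^2\le\exp\Bigl(-\sum_{j=m+1}^n\frac2j+C\sum_{j\ge1}j^{-3/2}\Bigr)
\le C\Bigl(\frac{m+1}{n+1}\Bigr)^2\le C\Bigl(\frac mn\Bigr)^2 .\qedhere
\]
\end{proof}

\begin{rem}
The order in (i) is optimal, since $\delta_m\ge1/n$ by (\ref{proj}) and the Cauchy--Schwarz inequality. It gives $\sum_m\E\delta_m\le C$. The spectral arguments of \cite{NV,BPZ} give $O(\log\log n)$ for the corresponding sum.
\end{rem}

\section{Convergence of the cut-off sum: Proof of (ii)}\label{sec4}

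Fix $0<\eps\le1/2$. For real $s$ with $|s|\le1$, set
\[
f(x)=\exp\bigl(\ii s\log\max\{1+x,\eps\}\bigr),\qquad \theta=\ii s(\ii s-1)=-s^2-\ii s .
\]
Note that $|f|=1$, $|\theta|\le2|s|$ and $\operatorname{Re}\theta\le0$. For every real $x$,
\begin{equation}\label{taylor}
\Bigl|f(x)-1-\ii sx-\frac\theta2x^2\Bigr|\le C_\eps|s|\min\{x^2,|x|^3\}.
\end{equation}
Indeed, for $|x|\le1/2$ this is Taylor's formula for $(1+x)^{\ii s}$, whose third derivative is bounded there by $C|s|$. For $|x|>1/2$ it follows from $|f(x)-1|\le|s|(|x|+\log(1/\eps))$.

By considering which of $|U_m|$ and $|V_m|$ is larger, we see that
\[
\min\{X_m^2,|X_m|^3\}\le4U_m^2+8|V_m|^3 .
\]
By (\ref{quad}), the conditional mean of the right-hand side is at most $C(\delta_m+m^{-3/2})$. Now put $x=X_m$ in (\ref{taylor}) and insert the first two moments of $X_m$ from (\ref{quad}). Since $|e^{\theta/m}-1-\theta/m|\le C|s|/m^2$, we obtain
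\begin{equation}\label{onestep}
\bigl|\E_mf(X_m)-e^{\theta/m}\bigr|\le C_\eps|s|\bigl(\delta_m+m^{-3/2}\bigr).
\end{equation}

Let $H_n=\sum_{m=1}^n1/m$. We have the telescoping identity
\[
e^{\ii sL_{n,\eps}}-e^{\theta H_n}
=\sum_{m=1}^n\Bigl(\prod_{j<m}e^{\theta/j}\Bigr)\Bigl(\prod_{j>m}f(X_j)\Bigr)\bigl(f(X_m)-e^{\theta/m}\bigr).
\]
In the $m$th term, both products are $\mathcal E_m$-measurable and have modulus at most one. Hence (\ref{onestep}) and (i) give
\[
\bigl|\E e^{\ii sL_{n,\eps}}-e^{\theta H_n}\bigr|
\le C_\eps|s|\sum_{m=1}^n\Bigl(\frac1n+m^{-3/2}\Bigr)\le C_\eps|s| .
\]
Finally, fix a real $t$ and take $s=t/\sqrt{2\log n}$ with $n$ large. As $H_n=\log n+O(1)$,
\[
\E e^{\ii s(L_{n,\eps}+\log n)}
=\exp\bigl(-s^2H_n-\ii s(H_n-\log n)\bigr)+o(1)\longrightarrow e^{-t^2/2}.
\]
This proves (ii).

\section{Negligibility of the cutoff: Proof of (iii)}\label{sec5}

We use the Berry--Esseen inequality in the following form; see Petrov \cite[Theorem~5.4]{Pe}.

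\begin{lem}\label{lem.BE}
If $Z_1,\ldots,Z_n$ are independent centered real random variables with $\sum_k\E Z_k^2=1$, then, for an absolute constant $C$,
\[
\sup_x\Bigl|\PP\Bigl\{\sum_kZ_k\le x\Bigr\}-\Phi(x)\Bigr|\le C\sum_k\E|Z_k|^3 .
\]
\end{lem}

We bound $\PP\{1+X_m<\eps\}$ in two ways. The first bound is useful for small $m$. The unit vector $\bv_m=(v_1,\ldots,v_n)^T$ is $\mathcal E_m$-measurable and lies in the range of $P_m$. Thus $\gamma_m\ge|\bv_m^T\ba_m|$ and $v_k^2\le p_{kk}(m)$. In particular,
\[
\sum_k|v_k|^3\le\Bigl(\sum_kv_k^4\Bigr)^{1/2}\le m\,\delta_m^{1/2}.
\]
Apply Lemma~\ref{lem.BE} to $Z_k=v_ka_{mk}$, conditionally on $\mathcal E_m$. Using $\Phi(x)-\Phi(-x)\le x$ for $x\ge0$, and then (i), we find
\begin{equation}\label{small}
\PP\{1+X_m<\eps\}\le\PP\bigl\{|\bv_m^T\ba_m|<\sqrt{\eps m}\bigr\}
\le\sqrt{\eps m}+Cm\,\E\delta_m^{1/2}\le\sqrt{\eps m}+\frac{Cm}{\sqrt n}.
\end{equation}

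The second bound is useful for large $m$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\E e^{-\lambda(a_{mk}^2-1)}\le e^{K\lambda^2/2}$ for all $\lambda\ge0$. Independence and $\sum_kp_{kk}(m)^2\le m$ then give $\E_me^{-\lambda mU_m}\le e^{K\lambda^2m/2}$. Apply Markov's inequality to this with $\lambda=1/(4K)$, and also to $V_m^4$. As $\eps\le1/2$, we get
\begin{equation}\label{large}
\PP\{1+X_m<\eps\}\le\PP\Bigl\{U_m<-\frac14\Bigr\}+\PP\Bigl\{V_m<-\frac14\Bigr\}
\le e^{-m/(32K)}+4^4\,\E V_m^4\le\frac C{m^2}.
\end{equation}

Fix an integer $M\ge1$. Using (\ref{small}) for $m\le M$ and (\ref{large}) for $m>M$, we arrive at
\[
\limsup_{n\to\infty}\sum_{m=1}^n\PP\{1+X_m<\eps\}\le M^{3/2}\sqrt\eps+\frac CM .
\]
Letting first $\eps\downarrow0$ and then $M\to\infty$ proves (iii), and with it Theorem~\ref{thm}.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

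\begin{proof}[Proof of Lemma~\ref{lem.mom}]
We work under $\PP_m$, so that the entries $p_{jk}=p_{jk}(m)$ are deterministic, and write $a_k=a_{mk}$. Both $U_m$ and $V_m$ are centered. Expanding the products and using (\ref{proj}) gives $\E_mw^2=p_{kk}$ and
\[
\E_mU_m^2=\frac1{m^2}\sum_kp_{kk}^2(\E a_k^4-1)\le K\delta_m,\qquad
\E_mU_mV_m=0,\qquad
\E_mV_m^2=\frac2m-2\delta_m .
\]

Only the two fourth moments remain. We use a well-known inequality of Burkholder type (see, for example, \cite{Ri}): martingale differences $d_k\in L^4$ satisfy
\begin{equation}\label{L4}
\Bigl\|\sum_kd_k\Bigr\|_{L^4}^2\le4\sum_k\|d_k\|_{L^4}^2 .
\end{equation}
This follows by induction. Indeed, if $S,d\in L^4$ and $\E S^3d=0$, then $4Sd^3\le2S^2d^2+2d^4$ and the Cauchy--Schwarz inequality give
\[
\E(S+d)^4\le\E S^4+8\E S^2d^2+3\E d^4\le\bigl(\|S\|_{L^4}^2+4\|d\|_{L^4}^2\bigr)^2 .
\]

By (\ref{L4}), every linear form satisfies $\|\sum_jc_ja_j\|_{L^4}^2\le C\sum_jc_j^2$. Taking $c_j=p_{jk}$ completes (\ref{lin}). Next, $mV_m$ is the sum of the martingale differences $d_k=2a_k\sum_{j<k}p_{jk}a_j$, in which the two factors are independent. So (\ref{L4}) and the bound for linear forms yield
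\[
\|mV_m\|_{L^4}^2\le C\sum_k\sum_{j<k}p_{jk}^2\le Cm .
\]
This is the last estimate in (\ref{quad}).
\end{proof}

\end{document}
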